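# A short proof of the local limit theorem on hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Gouëzel's local limit theorem for symmetric finitely supported random walks on non-elementary hyperbolic groups. It uses no Ancona inequality, Martin boundary, automaton or thermodynamic formalism. They are replaced by a second moment estimate and a resolvent identity.

## 1. Introduction

Let $\Gamma$ be a non-elementary Gromov-hyperbolic group with identity $o$. Let $\mu$ be a symmetric probability measure whose support is finite and generates $\Gamma$. Let $d$ be the word metric defined by this support, and put $|x|=d(o,x)$. The matrix $P(x,y)=\mu(x^{-1}y)$ is a self-adjoint operator on $\ell^2(\Gamma)$, and $p_n(x,y)=P^n(x,y)$. The inverse spectral radius $R=1/\|P\|$ exceeds $1$ by Kesten's theorem, because $\Gamma$ is non-amenable. The walk is *aperiodic* if $p_n(o,o)>0$ for some odd $n$.

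**Theorem** (Gouëzel [G1]). *For all $x,y\in\Gamma$ there is $C(x,y)>0$ such that*
$$p_n(x,y)\sim C(x,y)\,R^{-n}n^{-3/2}$$
*if the walk is aperiodic. If the walk is periodic, the same holds along $n\equiv d(x,y)\pmod 2$.*

### Previous work

For free groups the theorem is due to Gerl and Woess [GW] (nearest-neighbour walks) and Lalley [L] (finite range). Gouëzel and Lalley [GL] proved it for cocompact Fuchsian groups, and Gouëzel [G1] in general. There are extensions to superexponential tails [G2] and to non-spectrally degenerate walks on relatively hyperbolic groups [D], and an analogue for Brownian motion [LL].

To my knowledge, every existing proof for general hyperbolic groups follows [GL, G1] and has two long parts.

1. Ancona's inequalities, and their strong Hölder form, are proved up to the spectral radius. In [G1] this uses the Bonk–Schramm embedding, a random construction of barriers, and two theorems of [GL].
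2. An asymptotic differential equation for the Green function is derived. This uses Cannon's automaton, perturbation theory of transfer operators, ergodicity of a Patterson–Sullivan measure, and a comparison of the components of the automaton.

A short Tauberian argument then concludes.

### What is new

We keep the differential equation and the Tauberian argument of [GL], and replace both long parts. Put
$$Q=RP,\qquad G=G_r=(I-rQ)^{-1}=\sum_{n\ge0}r^nQ^n\qquad(\tfrac12\le r<1),$$
$$\eta=G^2(o,o)=\sum_xG(o,x)^2,\qquad \zeta=G^3(o,o),\qquad \Phi_r=G^2/\eta .$$
Here $G^2(x,y)$ is an entry of the operator $G^2$, whereas $G(x,y)^2$ is the square of an entry. The differential equation amounts to $\zeta\sim\kappa\eta^3$ as $r\to1$. We obtain it from two statements.

* **Ratio limit (Proposition 2).** On any finitely generated group, if $\eta\to\infty$ then $\Phi_r$ converges entrywise.
* **Factorization (Proposition 5).** If $f,g$ are Lipschitz functions on $\Gamma\cup\partial\Gamma$ with disjoint supports, then $fGg=GL_rG$. The operator $L_r$ is explicit and converges in a weighted Hilbert–Schmidt norm as $r\to1$.

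The factorization implies that $\eta\to\infty$. Next, $\zeta$ is a sum over triangles modulo translation. After centring the triangles at $o$ and cutting the sum with a partition of unity, $\zeta/\eta^3$ is approximated by traces $\operatorname{Tr}(L_r\Phi_rL_r'\Phi_rL_r''\Phi_r)$, and these converge.

No result of [GL] or [G1] is assumed. Besides basic measure theory and Hilbert space theory, we use only $R>1$, the textbook facts on hyperbolic groups stated in §4, and Karamata's theorem. We do not recover the other results of [G1], such as the description of the Martin boundary.

**Conventions.** Constants $C$ may change from line to line and never depend on $r$. Functions act on $\ell^2(\Gamma)$ by multiplication, and $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm. A matrix $A$ is *invariant* if $A(\gamma x,\gamma y)=A(x,y)$ for all $\gamma\in\Gamma$.

## 2. The Green function

A self-adjoint operator $A$ with nonnegative entries satisfies $|\langle Av,v\rangle|\le\langle A|v|,|v|\rangle$, so
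$$\|A\|=\max\operatorname{spec}A. \tag{1}$$
Hence $1\in\operatorname{spec}Q$ and $\|G_r\|=1/(1-r)$. The matrix $G$ is invariant, symmetric and positive definite, with positive entries.

If $h\ge0$ and $h\ge\frac12Qh$, then $h(x)\ge\frac12Q(x,y)h(y)$. Iterating gives Harnack's inequality
$$h(y)\le C^{d(x,y)}h(x). \tag{2}$$
It applies to $G$ in each variable. It also shows that such a function $h$ vanishes everywhere if it vanishes at one point.

Give a step $a\to b$ the weight $rQ(a,b)$. Let $F(x,y)$ be the total weight of the paths from $x$ that end at their first visit to $y$. Then $G(x,y)=F(x,y)G(o,o)$ and $F(x,y)G(y,z)\le G(x,z)$. Thus
$$G(x,y)G(y,z)\le G(o,o)\,G(x,z). \tag{3}$$

Let $G_1(x,y)$ be the increasing limit of $G_r(x,y)$ as $r\to1$. The next lemma is a special case of a theorem of Guivarc'h [Gu].

**Lemma 1.** *The entries of $G_1$ are finite.*

*Proof.* Positive definiteness gives $G(x,y)\le G(o,o)$. Suppose that $G_r(o,o)\to\infty$, and let $h$ be an entrywise limit point of $G_r/G_r(o,o)$. Then $h$ is symmetric, $h(y,y)=1$ and $Qh=h$.

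The function $x\mapsto h(x,z)-h(x,y)h(y,z)$ is fixed by $Q$, is nonnegative by (3), and vanishes at $y$. So it vanishes everywhere. Taking $x=z$ gives $h(y,z)^2=1$. Thus $h\equiv1$, and $Qh=h$ forces $R=1$, a contradiction. ∎

## 3. A ratio limit theorem

This section does not use hyperbolicity. We apply the classical second moment method for intersections of two paths (see [LPS]) to a pair of paths that are not independent.

**Proposition 2.** *If $\eta\to\infty$ as $r\to1$, then $\Phi_r$ converges entrywise to a matrix $\Phi$ with positive entries.*

*Proof.* Let $\mathcal C$ be the set of invariant matrices $\Psi$ with bounded nonnegative entries such that $Q\Psi=\Psi Q=\Psi$. The matrix $\Phi_r$ is positive definite with diagonal $1$, so its entries lie in $[0,1]$. Also
$$(I-rQ)\Phi_r=\Phi_r(I-rQ)=G/\eta,$$
and the entries of $G/\eta$ are at most $\eta^{-1/2}$. So every limit point $\Phi$ of $\Phi_r$ lies in $\mathcal C$ and has $\Phi(o,o)=1$. Its entries are positive by (2). It remains to show that there is only one limit point.

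**Step 1: an inequality.** For $n\ge0$ and $E\subset\Gamma^2$, define the finite sum
$$[\Psi]_{n,E}=\sum_{(x,y)\in E}Q^n(o,x)\,\Psi(x,y)\,Q^n(y,o).$$
We claim that every $\Psi\in\mathcal C$ satisfies
$$\Psi(o,o)^2\,[\Phi_r]_{n,E}^2\le4\,(\sup\Psi)\,[\Psi]_{n,E}. \tag{4}$$

Define a finite measure $\mathbb P$ on pairs of infinite paths $(X_i),(Y_j)$ starting at $o$. The set of pairs beginning with $(x_0,\dots,x_i)$ and $(y_0,\dots,y_j)$ receives the mass
$$\prod_{k=1}^iQ(x_{k-1},x_k)\ \prod_{l=1}^jQ(y_{l-1},y_l)\ \Psi(x_i,y_j).$$
These masses are consistent, since $Q\Psi=\Psi Q=\Psi$ and $Q$ is symmetric. The event $\mathcal E=\{(X_n,Y_n)\in E\}$ has mass $[\Psi]_{n,E}$. Put
$$N=\sum_{i,j\ge0}r^{i+j}\,\mathbf 1\{X_{n+i}=Y_{n+j}\}.$$
Summing over the meeting point $a$, where $\Psi(a,a)=\Psi(o,o)$, gives
$$\int_{\mathcal E}N\,d\mathbb P=\Psi(o,o)\,[G^2]_{n,E}=\Psi(o,o)\,\eta\,[\Phi_r]_{n,E}.$$

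To estimate $\int N^2\,d\mathbb P$, sum over the two meeting points $a,b$ and bound the factor $\Psi$ by $\sup\Psi$. The sums over the two paths then separate. Let $v=Q^nG\mathbf 1_o$, so that $\|v\|^2\le\eta$. A path that visits $a$ at time $n+i$ and $b$ at time $n+i'$, with $i\le i'$, contributes in total
$$\sum_{i\le i'}r^{i+i'}Q^{n+i}(o,a)\,Q^{i'-i}(a,b)\le v(a)G(a,b).$$
The opposite order contributes at most $v(b)G(a,b)$. Therefore
$$\int N^2\,d\mathbb P\le(\sup\Psi)\sum_{a,b}\big(v(a)+v(b)\big)^2G(a,b)^2\le4(\sup\Psi)\|v\|^2\eta\le4(\sup\Psi)\,\eta^2.$$
Now (4) follows from $\big(\int_{\mathcal E}N\,d\mathbb P\big)^2\le\mathbb P(\mathcal E)\int N^2\,d\mathbb P$.

**Step 2: uniqueness.** Let $\Phi,\Phi'$ be limit points. Let $\Delta^\pm$ be the entrywise positive and negative parts of $\Delta=\Phi-\Phi'$. Since $Q\Delta=\Delta Q=\Delta$, we have $Q\Delta^\pm\ge\Delta^\pm$ and $\Delta^\pm Q\ge\Delta^\pm$ entrywise. So $Q^i\Delta^\pm Q^j$ increases in both $i$ and $j$, and it is bounded by $\Phi+\Phi'$. Its limit $\Psi^\pm$ satisfies
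$$\Psi^\pm\in\mathcal C,\qquad\Psi^\pm\ge\Delta^\pm,\qquad\Psi^+-\Psi^-=\Delta .$$
In particular, $\Psi^+(o,o)$ and $\Psi^-(o,o)$ have a common value $c$.

The two sets $E^\pm=\{\Delta^\pm=0\}$ cover $\Gamma^2$. As $n\to\infty$,
$$[\Psi^\pm]_{n,E^\pm}\le[\Psi^\pm-\Delta^\pm]_{n,\Gamma^2}=c-(Q^n\Delta^\pm Q^n)(o,o)\longrightarrow0 .$$
Inequality (4) passes to the limit point $\Phi$, so $c\,[\Phi]_{n,E^\pm}\to0$. But
$$[\Phi]_{n,E^+}+[\Phi]_{n,E^-}\ge(Q^n\Phi Q^n)(o,o)=1 .$$
Hence $c=0$. By (2) and invariance, $\Psi^\pm=0$. So $\Phi=\Phi'$. ∎

## 4. Geometry

Write $(x|y)_p=\frac12\big(d(p,x)+d(p,y)-d(x,y)\big)$ and $(x|y)=(x|y)_o$. Note that $(x|q)_p+(x|p)_q=d(p,q)$. Hyperbolicity means that, for some $\delta\ge0$ and all $x,y,z,p$,
$$(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta. \tag{5}$$

We use the following standard facts ([GH, Chapters 7 and 8], [BS, §2.2]).

* The group $\Gamma$ is dense in its Gromov compactification $\overline\Gamma=\Gamma\cup\partial\Gamma$, and acts on it by homeomorphisms. Since $\Gamma$ is non-elementary, there is no finite orbit.
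* For small $\varepsilon>0$, fixed from now on, the topology of $\overline\Gamma$ is given by a *visual metric* $\varrho$ with
$$\tfrac14e^{-2\varepsilon(x|y)}\le\varrho(x,y)\le e^{-2\varepsilon(x|y)}\qquad(x\ne y\text{ in }\Gamma). \tag{6}$$

The word "Lipschitz" refers to $\varrho$. A *partition of mesh $t$* is a finite family of Lipschitz functions $f_i\ge0$ on $\overline\Gamma$ with $\sum f_i^2=1$, whose supports have diameter less than $t$. Such partitions exist for every $t>0$ by compactness.

Call $p\in\Gamma$ a *$k$-centre* of $(x,y,z)\in\Gamma^3$ if $(x|y)_p$, $(y|z)_p$ and $(z|x)_p$ are all at most $k$.

**Lemma 3.**

(a) *Every triple has a $(\delta+1)$-centre.*

(b) *Two $k$-centres of the same triple are at distance at most $2k+2\delta$.*

(c) *For $s>0$, $k\ge0$ and $a:\Gamma\to[0,\infty)$,*
$$\sum_{x,y:\ (x|y)\le k}e^{-s|x|}\,a(x^{-1}y)\le C_{s,k}\sum_ua(u).$$
*The same holds with $e^{-s|y|}$ in place of $e^{-s|x|}$.*

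*Proof.* (a) Take $p$ on a geodesic from $x$ to $y$ with $d(x,p)=\lfloor(y|z)_x\rfloor$. Then $(x|y)_p=0$. By (5), $(p|z)_x\ge d(x,p)-\delta$ and $(p|z)_y\ge d(y,p)-1-\delta$. Equivalently, $(x|z)_p\le\delta$ and $(y|z)_p\le\delta+1$.

(b) Let $p,q$ be $k$-centres. After possibly exchanging $p$ and $q$, two of the three vertices $w$ satisfy $(w|q)_p\ge d(p,q)/2$. Then (5) gives $k\ge d(p,q)/2-\delta$.

(c) Fix $u=x^{-1}y$ and put $p=x^{-1}$. The condition $(x|y)\le k$ reads $(p|u)\ge|p|-k$. By (5), two such points $p$ of equal length are within $2k+2\delta$ of each other. So there are at most $C_k$ of each length, and we sum a geometric series. The second assertion follows by exchanging $x$ and $y$. ∎

Let $W_s$ be multiplication by $e^{-s|x|}$. The next lemma is a weak form of the rapid decay property of Jolissaint and de la Harpe [J, H]. The proof is a version of the usual argument with centres (see [S]).

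**Lemma 4.** *Let $s>0$, and let $A(x,y)=a(x^{-1}y)$ with $a\ge0$. Then*
$$\|AW_s\|\le C_s\|a\|_2\qquad\text{and}\qquad\|A\|\le C_s\|W_s^{-1}a\|_2 .$$

*Proof.* By testing against nonnegative vectors, both bounds follow from
$$\sum_{u_1u_2u_3=o}e^{-s|u_1|}a_1(u_1)a_2(u_2)a_3(u_3)\le C_s\|a_1\|_2\|a_2\|_2\|a_3\|_2\qquad(a_i\ge0).$$
For the first bound take $a_3=a$, and for the second take $a_1=W_s^{-1}a$.

Let $k=\delta+1$. By Lemma 3(a) and a translation, each $(u_1,u_2,u_3)$ in the sum equals $(x^{-1}y,y^{-1}z,z^{-1}x)$ for some triple with $k$-centre $o$. Then $|u_1|\ge|x|+|y|-2k$. So the sum is at most $e^{2sk}\sum_{x,y,z}B_1(x,y)B_2(y,z)B_3(z,x)$, where
$$B_1(x,y)=e^{-s|x|/2}a_1(x^{-1}y),\quad B_2(y,z)=e^{-s|y|/2}a_2(y^{-1}z),\quad B_3(z,x)=e^{-s|x|/2}a_3(z^{-1}x)$$
on pairs with Gromov product at most $k$, and $B_i=0$ elsewhere. The triple sum is at most $\prod\|B_i\|_{\rm HS}$. Finally, $\|B_i\|_{\rm HS}\le C_s\|a_i\|_2$ by Lemma 3(c). ∎

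Taking $A=G$ gives
$$\|W_sG\|=\|GW_s\|\le C_s\sqrt\eta. \tag{7}$$
By (3) and Lemma 1, $G(x,o)G(o,z)\le CG(x,z)$. Multiplying by $G(z,o)$ and summing over $z$ gives $\eta\,G(x,o)\le CG^2(x,o)$. Hence
$$\eta\,\|W_sG\mathbf 1_o\|\le C\|W_sG\|\,\|G\mathbf 1_o\|\le C_s\,\eta .$$
Dividing by $\eta$ and letting $r\to1$, we obtain
$$\sum_ue^{-s|u|}G_1(o,u)^2<\infty\qquad\text{for every }s>0. \tag{8}$$

## 5. The factorization

From now on $W=W_\varepsilon$. We commute cutoff functions through the resolvent, as in the geometric resolvent identities of spectral theory.

**Proposition 5.** *Let $f,g$ be real Lipschitz functions on $\overline\Gamma$ with disjoint supports. Then*
$$fGg=GW\,K_r\,WG,$$
*where the operators $K_r$ are bounded in Hilbert–Schmidt norm, and converge in that norm as $r\to1$.*

*Proof.* Let $H=I-rQ=G^{-1}$ and $D_f=fQ-Qf$. Then $Hf=fH+rD_f$ and $gH=Hg-rD_g$. Since $fg=0$, we have $fHg=-rfQg$ and $D_fg=-fD_g=fQg$. Therefore
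$$L_r:=H(fGg)H=(fH+rD_f)\,G\,(Hg-rD_g)=r\,fQg-r^2D_fGD_g .$$
Thus $fGg=GL_rG$, and we set $K_r(x,y)=e^{\varepsilon(|x|+|y|)}L_r(x,y)$. Each entry of $L_r$ involves only finitely many entries of $G$. So it converges as $r\to1$, by Lemma 1.

The supports of $f$ and $g$ are at positive $\varrho$-distance. By (6), there is $k$ such that $(x|y)\le k$ whenever $x$ and $y$ are within word distance $1$ of $\Gamma\cap\{f\ne0\}$ and $\Gamma\cap\{g\ne0\}$ respectively.

Suppose that $D_f(x,a)=(f(x)-f(a))Q(x,a)$ is nonzero. Then $d(x,a)=1$, and $f$ is nonzero at $x$ or at $a$. Since $(x|a)\ge|x|-1$, (6) gives $|D_f(x,a)|\le Ce^{-2\varepsilon|x|}$. The same applies to $D_g(b,y)$. Moreover, $G(a,b)\le CG_1(x,y)$ for neighbours $a$ of $x$ and $b$ of $y$, by (2). Finally, $(fQg)(x,y)\ne0$ forces $d(x,y)=1$ and $|x|-1\le(x|y)\le k$, which leaves finitely many pairs. Altogether,
$$|K_r(x,y)|\le C\,e^{-\varepsilon(|x|+|y|)}\,G_1(x,y)\,\mathbf 1\{(x|y)\le k\}.$$

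The right side is square summable. Indeed, $2(|x|+|y|)\ge|x|+|x^{-1}y|$, so Lemma 3(c) and (8) give
$$\sum_{(x|y)\le k}e^{-2\varepsilon(|x|+|y|)}G_1(x,y)^2\le C\sum_ue^{-\varepsilon|u|}G_1(o,u)^2<\infty .$$
Dominated convergence finishes the proof. ∎

The first application verifies the hypothesis of Proposition 2.

**Proposition 6.** *$\eta\to\infty$ as $r\to1$.*

*Proof.* Since $\eta$ increases with $r$, we suppose for a contradiction that $\eta\le M$ for all $r$. For $m\ge1$ let $\ell(x)=\min(|x|,m)$. This function is bounded, symmetric and subadditive. For $0\le s\le\varepsilon/2$ put
$$V=e^{s\ell},\qquad Z(s)=\sum_uV(u)^2G(o,u)^2 .$$
We show that $Z'\le CZ^2$, with $C$ independent of $r$, $s$ and $m$.

Since $V(x)\le V(x^{-1}y)V(y)$, the entries of $VGW$ are at most $V(x^{-1}y)G(x,y)e^{-\varepsilon|y|/2}$. So $\|VGW\|^2\le CZ(s)$ by Lemma 4. For $f,g$ as in Proposition 5, it follows that
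$$\|VfGgV\|_{\rm HS}\le\|VGW\|^2\,\|K_r\|_{\rm HS}\le CZ(s).$$

Each $u\ne o$ equals $x^{-1}y$ for at least $|u|$ pairs with $(x|y)=0$: take $x^{-1}$ on a geodesic from $o$ to $u$. These pairs satisfy $\varrho(x,y)\ge\frac14$ and $V(u)\le V(x)V(y)$. Fix a partition $(f_i)$ of mesh $\frac18$. Then
$$Z'(s)\le2\sum_u|u|\,V(u)^2G(o,u)^2\le2\sum_{\varrho(x,y)\ge1/4}V(x)^2G(x,y)^2V(y)^2\le2\sum_{i,j}\|Vf_iGf_jV\|_{\rm HS}^2,$$
where the last sum runs only over the pairs $f_i,f_j$ with disjoint supports. Hence $Z'\le CZ^2$.

Since $Z(0)=\eta\le M$, we get $1/Z(s)\ge1/M-Cs$. So $Z(s_0)\le2M$ for some $s_0>0$ independent of $r$ and $m$. Letting $m\to\infty$ gives $\sum_ue^{2s_0|u|}G(o,u)^2\le2M$. By Lemma 4, $\|G_r\|$ is then bounded in $r$. This contradicts $\|G_r\|=1/(1-r)$. ∎

## 6. The sum over triangles

Triangles are also centred in [G1, Proposition 3.2], where Ancona's inequalities give $\zeta\asymp\eta^3$. With the factorization, centring gives the limit itself.

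**Proposition 7.** *As $r\to1$, the ratio $\zeta/\eta^3$ converges to some $\kappa\in(0,\infty)$.*

*Proof.* Let $m_r$ be the $\Gamma$-invariant measure on $\overline\Gamma^3$, carried by $\Gamma^3$, with
$$m_r(\{(x,y,z)\})=\eta^{-3}\,G(x,y)G(y,z)G(z,x).$$
Let $T\subset\overline\Gamma^3$ be the open set of triples of distinct points. Let $T_t\subset T$ be the compact set where all three $\varrho$-distances are at least $t>0$.

**Step 1: centring.** By Lemma 3(a) and (6), there is $\tau>0$ such that every triple in $T\cap\Gamma^3$ has a translate in $T_\tau$.

For each $t>0$, only finitely many $\gamma$ satisfy $\gamma T_t\cap T_t\ne\emptyset$. Indeed, by density such a $\gamma$ maps some triple of $T_{t/2}\cap\Gamma^3$ into $T_{t/2}$. By (6), both $o$ and $\gamma^{-1}$ are $k$-centres of that triple, with $k$ depending only on $t$. So Lemma 3(b) bounds $|\gamma|$.

Choose a continuous function $\omega_0\ge0$ on $\overline\Gamma^3$, equal to $1$ on $T_\tau$ and supported in $T_{\tau/2}$. The sum $\sum_\gamma\omega_0\circ\gamma$ is locally finite on $T$, hence continuous there. It is at least $1$ on $T\cap\Gamma^3$, hence on $T$. Dividing $\omega_0$ by this sum gives a continuous function $\omega\ge0$ on $\overline\Gamma^3$, supported in $T_{\tau/2}$, with
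$$\sum_\gamma\omega\circ\gamma=1\quad\text{on }T. \tag{9}$$

Each $\Gamma$-orbit in $\Gamma^3$ contains exactly one triple $(o,y,z)$, and the action is free. Therefore
$$\int\omega\,dm_r=\eta^{-3}\sum_{(o,y,z)\in T}G(o,y)G(y,z)G(z,o)=\frac{\zeta}{\eta^3}+O(\eta^{-2}),$$
because the triples with a repeated point contribute at most $3G_1(o,o)\eta$ to $\zeta$. As $\eta\to\infty$, it suffices to show that $\int\omega\,dm_r$ has a finite positive limit.

**Step 2: products.** Call a function $\varphi(x,y,z)=f(x)^2g(y)^2h(z)^2$ *elementary* if $f,g,h$ are real Lipschitz functions with pairwise disjoint supports. Put $M_r=W\Phi_rW$. Proposition 5 and cyclicity of the trace give
$$\int\varphi\,dm_r=\eta^{-3}\operatorname{Tr}\big((fGg)(gGh)(hGf)\big)=\operatorname{Tr}\big(K_rM_rK_r'M_rK_r''M_r\big),$$
where $K_r,K_r',K_r''$ converge in Hilbert–Schmidt norm.

By (7), $\|M_r\|=\|GW\|^2/\eta\le C$. So the trilinear forms
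$$(K,K',K'')\mapsto\operatorname{Tr}(KM_rK'M_rK''M_r)$$
are bounded on Hilbert–Schmidt operators, uniformly in $r$. By Propositions 2 and 6, $M_r$ converges entrywise. So these forms converge on finitely supported matrices, and by density on all Hilbert–Schmidt operators. It follows that $\int\varphi\,dm_r$ has a finite limit.

**Step 3: approximation.** Take a partition $(f_i)$ of mesh $t\le\tau/8$. The products $\varphi_{ijl}=f_i^2\otimes f_j^2\otimes f_l^2$ sum to $1$, and those whose support meets $T_{\tau/4}$ are elementary. Hence $\limsup_{r\to1}m_r(T_{\tau/4})<\infty$.

Pick $\xi_i\in\operatorname{supp}f_i$ and let
$$\omega_t=\sum_{i,j,l}\omega(\xi_i,\xi_j,\xi_l)\,\varphi_{ijl}.$$
This is a linear combination of elementary functions supported in $T_{\tau/4}$. So $\int\omega_t\,dm_r$ converges as $r\to1$. Moreover,
$$\Big|\int(\omega-\omega_t)\,dm_r\Big|\le\|\omega-\omega_t\|_\infty\,m_r(T_{\tau/4}),$$
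and $\|\omega-\omega_t\|_\infty\to0$ as $t\to0$. Hence $\int\omega\,dm_r$ converges to a finite limit $\kappa$.

**Step 4: positivity.** Let $\nu_r$ be the probability measure on $\Gamma$ given by $\nu_r(x)=G(o,x)^2/\eta$. By (3), $m_r\ge G_1(o,o)^{-3}\nu_r^{\otimes3}$. Let $\nu$ be a weak limit point of $\nu_r$ on $\overline\Gamma$ as $r\to1$. Then
$$\kappa\ge G_1(o,o)^{-3}\int\omega\,d\nu^{\otimes3}.$$
By (2), $G(o,\gamma^{-1}x)=G(\gamma,x)\le C^{|\gamma|}G(o,x)$. So $\gamma_*\nu\le C^{2|\gamma|}\nu$. The support of $\nu$ is therefore $\Gamma$-invariant, hence infinite. Thus $(\operatorname{supp}\nu)^3$ contains an orbit in $T$, and by (9) it contains a point where $\omega>0$. So $\kappa>0$. ∎

## 7. Proof of the theorem

This last step follows the method of [GL].

**The Green function.** From $\frac d{dr}(rG)=G+rGQG=G^2$ we get $(r^2\eta)'=2r\zeta$. By Proposition 7,
$$\big((r^2\eta)^{-2}\big)'=-4r^{-5}\zeta/\eta^3\longrightarrow-4\kappa .$$
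Since $\eta\to\infty$, integrating from $r$ to $1$ gives $\eta^{-2}\sim4\kappa(1-r)$. With Proposition 2, this yields
$$G^2(x,y)\sim\frac{\Phi(x,y)}{2\sqrt\kappa}\,(1-r)^{-1/2}. \tag{10}$$

**The positive spectrum.** Karamata's theorem [F, XIII.5] states that if $a_n\ge0$ and $\sum a_nr^n\sim A(1-r)^{-1/2}$ with $A>0$, then $\sum_{k\le n}a_k\sim2A\sqrt{n/\pi}$.

Let $Q_\pm$ be the positive and negative parts of $Q$ given by the spectral theorem. Then $Q^n=Q_+^n+(-1)^nQ_-^n$ for $n\ge1$. Fix a nonzero, finitely supported $v\ge0$. The sequence $b_n=\langle Q_+^nv,v\rangle$ is nonnegative and nonincreasing, and
$$\sum_n(n+1)b_nr^n=\langle(I-rQ_+)^{-2}v,v\rangle=\langle G^2v,v\rangle+O(1).$$
By (10) and Karamata's theorem,
$$\sum_{k\le n}(k+1)b_k\sim2B\sqrt n,\qquad\text{where }B=\frac{\langle\Phi v,v\rangle}{2\sqrt{\pi\kappa}} .$$

Now compare $b_k$ with $b_n$ for $k$ between $n$ and $\lambda n$. By monotonicity, the number $4B(\sqrt\lambda-1)/(\lambda^2-1)$ is a lower bound for $\liminf n^{3/2}b_n$ if $\lambda>1$. It is an upper bound for $\limsup n^{3/2}b_n$ if $0<\lambda<1$. Letting $\lambda\to1$ gives $n^{3/2}b_n\to B$. Taking $v=\mathbf 1_x$, $\mathbf 1_y$ and $\mathbf 1_x+\mathbf 1_y$, we obtain
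$$n^{3/2}\,Q_+^n(x,y)\longrightarrow\frac{\Phi(x,y)}{2\sqrt{\pi\kappa}}>0. \tag{11}$$

**The aperiodic case.** Choose an odd $k$ with $a=Q^k(o,o)>0$. The operator $Q^k-aI$ has nonnegative entries, so its norm is $1-a$ by (1). Hence $\operatorname{spec}Q^k\subset[2a-1,1]$, and so $-1\notin\operatorname{spec}Q$, a fact due to Cartwright [C]. Thus $\|Q_-\|<1$. Since $p_n(x,y)=R^{-n}Q^n(x,y)$, (11) gives
$$p_n(x,y)\sim\frac{\Phi(x,y)}{2\sqrt{\pi\kappa}}\,R^{-n}n^{-3/2}.$$

**The periodic case.** There is no closed path of odd length, so every step changes the parity of $|x|$. Let $U$ be multiplication by $(-1)^{|x|}$. Then $UQU=-Q$, so $Q_-=UQ_+U$ and
$$Q^n(x,y)=\big(1+(-1)^{n+d(x,y)}\big)\,Q_+^n(x,y)\qquad(n\ge1).$$
Along $n\equiv d(x,y)\pmod2$, (11) therefore gives
$$p_n(x,y)\sim\frac{\Phi(x,y)}{\sqrt{\pi\kappa}}\,R^{-n}n^{-3/2}.$$
This proves the theorem. ∎

## References

[BS] S. Buyalo and V. Schroeder, *Elements of Asymptotic Geometry*, European Mathematical Society, 2007.

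[C] D. I. Cartwright, Singularities of the Green function of a random walk on a discrete group, *Monatsh. Math.* 113 (1992).

[D] M. Dussaule, Local limit theorems in relatively hyperbolic groups II: the non-spectrally degenerate case, *Compos. Math.* 158 (2022); arXiv:2004.13986.

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[G1] S. Gouëzel, Local limit theorem for symmetric random walks in Gromov-hyperbolic groups, *J. Amer. Math. Soc.* 27 (2014), 893–928; arXiv:1209.3217.

[G2] S. Gouëzel, Martin boundary of random walks with unbounded jumps in hyperbolic groups, *Ann. Probab.* 43 (2015), 2374–2404.

[GH] É. Ghys and P. de la Harpe (eds.), *Sur les groupes hyperboliques d'après Mikhael Gromov*, Birkhäuser, 1990.

[GL] S. Gouëzel and S. P. Lalley, Random walks on co-compact Fuchsian groups, *Ann. Sci. Éc. Norm. Supér.* 46 (2013); arXiv:1107.5591.

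[Gu] Y. Guivarc'h, Sur la loi des grands nombres et le rayon spectral d'une marche aléatoire, *Astérisque* 74 (1980).

[GW] P. Gerl and W. Woess, Local limits and harmonic functions for nonisotropic random walks on free groups, *Probab. Theory Related Fields* 71 (1986).

[H] P. de la Harpe, Groupes hyperboliques, algèbres d'opérateurs et un théorème de Jolissaint, *C. R. Acad. Sci. Paris* 307 (1988).

[J] P. Jolissaint, Rapidly decreasing functions in reduced C\*-algebras of groups, *Trans. Amer. Math. Soc.* 317 (1990).

[L] S. P. Lalley, Finite range random walk on free groups and homogeneous trees, *Ann. Probab.* 21 (1993).

[LL] F. Ledrappier and S. Lim, Local limit theorem in negative curvature, *Duke Math. J.* 170 (2021); arXiv:1503.04156.

[LPS] R. Lyons, Y. Peres and O. Schramm, Markov chain intersections and the loop-erased walk, *Ann. Inst. H. Poincaré Probab. Statist.* 39 (2003), 779–791.

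[S] M. Sapir, The rapid decay property and centroids in groups, arXiv:1405.0757.
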